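# A Sharp Criterion for the End State of Inhomogeneous FRW and Geodesic Anisotropic Collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the end state of collapse in the inhomogeneous FRW (IFRW) model and give a sharp criterion for the larger class of anisotropic fluids in geodesic flow. IFRW collapse never produces a naked singularity. In the larger class the outcome is governed by the initial rate $\kappa$ at which the singularity gains mass. Under the weak energy condition, the singularity is covered if $p_r\le k\rho$ and $\kappa>\kappa_*(k)$, and naked if $p_r\ge k\rho$ and $\kappa<\kappa_*(k)$. The threshold $\kappa_*(k)$ is explicit and optimal in both directions. No equation of state is assumed, and $\kappa>2/27$ implies censorship whatever the pressure. A radial pressure diverging faster than $R^{-3/2}$ always enforces censorship. We also classify the models $p_r\propto p_0(r)/R^n$ for every $n$, and extend the criterion to Szekeres space-times.

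Keywords: naked singularity; black hole; anisotropic pressure; trapped surface; geodesic

PACS no: 04.20.Dw, 04.20.Jb, 04.70.Bw

## 1 Introduction

Exact models of collapse are a standard test of the cosmic censorship conjecture. Chakraborty, Bose and Chakraborty [1] studied the IFRW model with an anisotropic fluid, using the radial pressure law $p_r\propto p_0(r)/R^n$ of [2]. They treated $n=2$, $n=4$ and a special family with general $n$, but reached no definite conclusion about the end state or the role of the matter. The IFRW model is the shear-free member of a much larger class, the anisotropic fluids in geodesic flow [3].

For dust the end state is known [4]. Giambò, Giannoni, Magli and Piccione [5] showed that the dust classification, with the same critical constant, persists for a class of elastic media with $p_r\le0$ and a Taylor-expandable mass function. Gonçalves and Jhingan [6] studied a special family with $p_r\propto\rho$. For general matter, criteria have been given in terms of the growth of the mass with the area radius [7], sub- and supersolutions of the null geodesic equation [8], and the slope of the apparent horizon [9]. For null dust, the mass rate $1/16$ separates the two outcomes [10]. We borrow the idea of a critical mass rate from [10], and the use of comparison curves from [5, 8].

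Our main result, Theorem 3, is a sharp criterion for geodesic anisotropic fluids that requires only an inequality between $p_r$ and $\rho$. Its threshold is

$$
\kappa_*(k)=\frac32\,\frac{(q+1)^2}{(q+2)^4},\qquad q=\sqrt{\frac{k+3}{k+1}},\qquad -1<k\le\infty . \tag{1}
$$

The known dust constant is the value at $k=0$. The proof follows the mass along curves that move inward $1+k$ times as fast as the fluid, so the field equations need not be solved.

Section 2 sets up the model. Section 3 treats the growth of the mass and the formation of trapped surfaces, and settles the IFRW case. Section 4 studies causal curves near the singularity and proves the criterion. Section 5 gives a summary, and two appendices contain the longer calculations.

## 2 The space-time model and the collapsing process

We use geometric units. Consider a spherical cloud $0\le r\le r_b$ with comoving stress tensor $\mathrm{diag}(-\rho,p_r,p_t,p_t)$ and geodesic flow lines. Its line element is

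$$
ds^2=-dt^2+\frac{R'^2}{1-b(r)}\,dr^2+R^2d\Omega^2 . \tag{2}
$$

The IFRW model is the case $R=a(t)r$. Write $u=-\dot R$ and $\Gamma=\sqrt{1-b}$. The Misner–Sharp mass $m$ and the field equations are given by

$$
2m=R(u^2+b),\qquad m'=4\pi R^2R'\rho,\qquad \dot m=4\pi R^2u\,p_r,\qquad p_t=p_r+\frac{R\,p_r'}{2R'} . \tag{3}
$$

By a *collapse* we mean a solution with the following standard properties.

1. There is a continuous function $t_s(r)>t_i$ such that $R/r$ is smooth and positive for $t_i\le t<t_s(r)$, and $R$ tends continuously to zero at $t=t_s(r)$. The function $b/r^2$ is smooth and $b<1$.
2. There is no shell crossing, $R'>0$, and the shells contract, $u>0$ for $r>0$.

Since $R'>0$, the function $t_s$ is nondecreasing. We choose $t_s(0)=0$ and write $t_b=t_s(r_b)$. For $0\le t<t_b$, the surviving shells take all radii in $(0,R(t,r_b)]$. In the Painlevé–Gullstrand coordinates $(t,R)$ [11],

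$$
ds^2=-dt^2+\Gamma^{-2}(dR+u\,dt)^2+R^2d\Omega^2, \tag{4}
$$

$$
\partial_Rm=4\pi R^2\rho,\qquad \partial_tm=4\pi R^2u\,(\rho+p_r). \tag{5}
$$

From now on $m(t,R)$ and $u(t,R)$ refer to these coordinates, while a dot still denotes the derivative along a shell. Every future-directed causal curve, radial or not, satisfies

$$
\frac{dR}{dt}\le\Gamma-u, \tag{6}
$$

with equality for outgoing radial light rays.

The singularity is *naked* if some future-directed causal curve starts from it, that is, has $R\to0$ as $t\downarrow t_1$ for some $t_1\ge0$. Otherwise it is *covered*. By (6), $R$ has a limit at the past end of any causal curve. So in the covered case every past-inextendible causal curve reaches the initial slice or the surface of the cloud. If the surface is matched to a Schwarzschild exterior of positive mass, it crosses $R=2m$ before $t_b$, and the end state is a black hole.

The only energy condition we use is the following part of the weak energy condition:

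$$
\rho\ge0,\qquad \rho+p_r\ge0 . \tag{7}
$$

## 3 Collapse dynamics and formation of trapped surfaces

Under (7), equation (5) shows that $m$ is nondecreasing in both $t$ and $R$. Also $2m\ge bR$. Hence the *mass of the singularity*,

$$
M(t)=\lim_{R\to0}m(t,R),\qquad 0\le t<t_b,
$$

is finite, nonnegative and nondecreasing, and $m(t,R)\ge M(t)$. Its lower and upper initial growth rates are

$$
\kappa_-=\liminf_{t\downarrow0}\frac{M(t)}t,\qquad \kappa_+=\limsup_{t\downarrow0}\frac{M(t)}t .
$$

A sphere is trapped when $2m>R$, that is, when $u>\Gamma$. If $M(t_1)>0$, then $u\to\infty$ as $R\to0$ with $t\ge t_1$, so by (6) no causal curve starts from the singularity at time $t_1$. This is the familiar fact that massive singularities are covered [12].

### Case I: The IFRW model

**Theorem 1.** *In IFRW collapse the singularity is covered, for every $a(t)$ and $b(r)$. If $8\pi p_r=p_0(r)/R^n$ and $b/r^2$ is not constant, then $n=2$ and $(b+p_0)/r^2$ is constant.*

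*Proof.* All shells become singular when $a=0$, that is, at $t=0$. A causal curve directed to the past from a time $t<0$ covers a comoving distance of at most $\int_{t_i}^t dt/a<\infty$. It can therefore be continued to the initial slice or to the surface.

For the second statement, (3) gives

$$
-(2a\ddot a+\dot a^2)=\frac b{r^2}+\frac{p_0}{r^n}\,a^{2-n}.
$$

Subtract this equation at two radii where $b/r^2$ differs. Then $a^{2-n}$ must be constant in time, so $n=2$. The right side is then $(b+p_0)/r^2$, and it is independent of $r$. ∎

This elementary result agrees with what is known for shear-free collapse [13]. It shows that the non-constant singularity curves in [1] cannot occur in the IFRW metric. They belong to the larger class (2), to which we now turn.

### Case II: Rapidly growing radial pressure

**Theorem 2.** *Assume (7). Suppose that for some $r_1\in(0,r_b]$, on every shell $0<r<r_1$,*

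$$
R^{3/2}p_r\to+\infty\quad\text{as } t\uparrow t_s(r).
$$

*Then these shells collapse simultaneously, and the whole singularity is covered.*

*Proof.* On such a shell $m$ is nonnegative and eventually strictly increasing, so it has a limit $m_s\in(0,\infty]$. By (3),

$$
\dot m=4\pi R^{3/2}p_r\sqrt{2m-bR}\to+\infty .
$$

Suppose the shell collapses at a time $T<t_b$. Since $m(t,R)\le m(T,R)$ for $t<T$ and small $R$, we have $m_s\le M(T)$. If $T>0$, we also have $m\ge M(t)$ for $0<t<T$. Therefore

$$
M(T)-M(t)\ge\int_t^T\dot m\,dt' ,
$$

and the left derivative of $M$ at $T$ is $+\infty$.

If $t_s(r_1)>0$, the continuity of $t_s$ would make this true at every $T\in(0,t_s(r_1))$. That is impossible, because a finite monotone function has a finite derivative almost everywhere. So $t_s=0$ on $[0,r_1]$.

If $t_b=0$, there are no events with $t>0$. If $t_b>0$, then $M(t)\ge M(0)\ge m_s>0$. In both cases the singularity is covered. ∎

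### Case III: Radial pressure bounded by the density

Let $t_b>0$, and let $r_0$ be the largest $r$ with $t_s(r)=0$. We assume $b(r_0)=0$. This holds automatically if the centre collapses strictly before the other shells, or if $b\equiv0$.

We call the limit $(t,R)\to(0,0)$ through $t>0$ the *first singular point*. In this limit $r\to r_0$, so $b\to0$ and $\Gamma\to1$. For $-1<k\le\infty$, put

$$
x=\frac Rt,\qquad \alpha=\frac{2}{3(1+k)},\qquad F(x,u)=\frac{xu^2/2}{1+\alpha x/u}. \tag{8}
$$

The function $F$ is strictly increasing in each variable, and we set $F(x,\infty)=\infty$. When $k=\infty$, we have $\alpha=0$, and "$p_r\le k\rho$" means that no condition is imposed.

**Lemma 1.** *Assume (7). Let $(t_j,R_j)$ tend to the first singular point, with $R_j/t_j\to x\in(0,\infty)$ and $u(t_j,R_j)\to u\in(0,\infty]$.*

*(i) If $p_r\le k\rho$ near the first singular point, then $F(x,u)\ge\kappa_-$.*

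*(ii) If $k<\infty$ and $p_r\ge k\rho$ there, then $F(x,u)\le\kappa_+$.*

*Proof.* Let $m_j=m(t_j,R_j)$, so that $m_j/t_j\to xu^2/2$. For $k=\infty$, statement (i) follows from $m_j\ge M(t_j)$.

For finite $k$, follow the solution of $dR/dt=-(1+k)\,u(t,R)$ forward from $(t_j,R_j)$. By (3) and (5), along this curve

$$
\frac{dm}{dt}=4\pi R^2u\,(p_r-k\rho),\qquad \frac{d}{dt}R^{3/2}=-\frac1\alpha\sqrt{2m-bR}. \tag{9}
$$

Fix $C>1+\alpha x/u$. While $t\le Ct_j$, the curve stays near the first singular point. There $|b|R\le\epsilon_jR_j$ with $\epsilon_j\to0$. Note that $\epsilon_jR_j=o(m_j)$, because $u>0$.

(i) We may assume $u<\infty$. By (9), $m\le m_j$ on the curve. Hence the curve remains in $R>0$ at least until

$$
T_j=t_j+\frac{\alpha R_j^{3/2}}{\sqrt{2m_j+\epsilon_jR_j}}=t_j\Big(1+\frac{\alpha x}u+o(1)\Big).
$$

For $t_j\le t<T_j$ we have $M(t)\le m\le m_j$. Thus $\kappa_-\le\lim m_j/T_j=F(x,u)$.

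(ii) Now $m\ge m_j$ on the curve. So the curve reaches $R=0$ at a time

$$
T_j\le t_j+\frac{\alpha R_j^{3/2}}{\sqrt{2m_j-\epsilon_jR_j}}=t_j\Big(1+\frac{\alpha x}u+o(1)\Big).
$$

Since $\partial_tm\ge0$, we have $m_j\le m(t,R(t))\le m(T_j,R(t))$. The last expression tends to $M(T_j)$ as $t\uparrow T_j$. Thus $\kappa_+\ge\limsup m_j/T_j\ge F(x,u)$. ∎

## 4 Geodesics near the singularity

We begin with two tests that need no energy condition.

**Lemma 2.** *Suppose $\Gamma\to1$ at the first singular point.*

*(i) If there is $\delta>0$ such that $x+u\ge1+\delta$ for all small $t>0$ and $0<x\le2$, then no causal curve starts from that point.*

*(ii) If $\limsup_{t\downarrow0}u(t,x_1t)<1-x_1$ for some $x_1\in(0,1)$, then the radial line $R=x_1t$ is timelike for small $t$. A one-parameter family of outgoing radial null geodesics then starts from the singularity.*

*Proof.* (i) On such a curve, (6) gives $x\le1+o(1)$. It also gives

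$$
t\,\frac{dx}{dt}\le\Gamma-u-x\le-\frac\delta2
$$

for small $t$. Integration shows that $x\to\infty$ as $t\downarrow0$, a contradiction.

(ii) On the line $x_1+u<\Gamma$, so it is timelike by (4). Outgoing radial rays have $dR/dt=\Gamma-u>x_1$ there. Followed to the past from any point of the line, such a ray stays in $R<x_1t$. It therefore reaches $R=0$ at some time $t_1\ge0$. ∎

Next we maximize $F$ on the segment $x+u=1$. With $\eta=u/x$,

$$
F=\frac{\eta^3}{2(\eta+\alpha)(1+\eta)^3}.
$$

The maximum is attained where $\eta^2-2\eta-3\alpha=0$. Since $1+3\alpha=q^2$, this gives $\eta=1+q$. At that point $\eta+\alpha=\eta(1+\eta)/3$, and so

$$
\max_{x+u\le1}F=F(x_*,u_*)=\kappa_*(k),\qquad x_*=\frac1{q+2},\qquad u_*=\frac{q+1}{q+2}. \tag{10}
$$

**Theorem 3.** *Consider a collapse satisfying (7), with $t_b>0$ and $b(r_0)=0$. Let $-1<k\le\infty$.*

*(a) If $p_r\le k\rho$ near the first singular point and $\kappa_->\kappa_*(k)$, the whole singularity is covered. In particular, $\kappa_->2/27$ suffices for any pressure.*

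*(b) If $k<\infty$, $p_r\ge k\rho$ near the first singular point and $\kappa_+<\kappa_*(k)$, the singularity is naked.*

*(c) The constant $\kappa_*(k)$ cannot be improved in either statement. For $|k|\le1$ this remains true under the dominant energy condition.*

*Proof.* (a) Since $\kappa_->0$ and $M$ is nondecreasing, $M(t)>0$ for all $t>0$. So only the first singular point could be visible.

Suppose the hypothesis of Lemma 2(i) fails. Then there is a sequence tending to that point along which $x$ and $u$ converge to limits with $x+u\le1$. From $m\ge M$ we get $xu^2\ge2\kappa_-$, so both limits are positive. Lemma 1(i) gives $F(x,u)\ge\kappa_->\kappa_*(k)$, which contradicts (10). Hence Lemma 2(i) applies.

(b) By Lemma 1(ii), every positive limit point $u$ of $u(t,x_*t)$ satisfies

$$
F(x_*,u)\le\kappa_+<F(x_*,u_*).
$$

Hence $\limsup u(t,x_*t)<u_*=1-x_*$, and Lemma 2(ii) applies.

(c) For every finite $k>-1$ and every $\kappa>0$, Appendix A constructs a collapse with

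$$
b=0,\qquad p_r=k\rho,\qquad |p_t|\le|k|\rho,\qquad M(t)=\kappa t,\qquad F(x,u)\equiv\kappa\ \text{ for }t>0 .
$$

If $\kappa\le\kappa_*(k)$, then $u\le u_*$ on the line $R=x_*t$. This line is therefore causal, and the singularity is naked. If $\kappa>\kappa_*(k)$, it is covered by (a). The case $k=\infty$ follows because $\kappa_*(k)\uparrow2/27$. ∎

Some values of the threshold are listed below.

| $k$ | $-1/3$ | $0$ | $1$ | $\infty$ |
|---|---|---|---|---|
| $\kappa_*(k)$ | $\dfrac{27}{512}$ | $\dfrac{3}{26+15\sqrt3}$ | $\dfrac{3(3-2\sqrt2)}{8}$ | $\dfrac2{27}$ |
| approximately | $0.0527$ | $0.0577$ | $0.0643$ | $0.0741$ |

Thus every fluid with $0\le p_r\le\rho$ gives a naked singularity when $\kappa_+<0.0577$, and a covered one when $\kappa_->0.0644$. If $p_r/\rho\to k>-1$ at the first singular point and $M/t\to\kappa$, the theorem decides every case except $\kappa=\kappa_*(k)$.

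### Case (a): Linear radial pressure

For $p_r=k\rho$ and $b=0$, the criterion can be read from the initial data. Let the initial density be $\rho_0+\rho_jr^j+\cdots$ with $\rho_0>0$ and $\rho_j<0$, and put $H=\sqrt{8\pi\rho_0/3}$. Appendix A gives

$$
\kappa=0\ \ (j\le2),\qquad \kappa=\frac{3(1+k)H^3\rho_0}{|\rho_3|}\ \ (j=3),\qquad \kappa=\infty\ \ (j\ge4). \tag{11}
$$

So smooth data with $j=2$ produce a naked singularity for every $k>-1$.

In the solutions with $M=\kappa t$ and $k>0$, the quantity $R^{3/2}p_r$ has a finite positive limit on every shell. Some of these solutions are naked, so the exponent $3/2$ in Theorem 2 is optimal.

The same solutions show that the delay of the apparent horizon, examined in [1, 2], does not decide visibility. The horizon $u=1$ lies on $t=R\,(1/(2\kappa)-\alpha)$. For $\kappa_*(k)<\kappa<1/(2\alpha)$ it forms after the central singularity, yet that singularity is covered.

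### Case (b): Power-law radial pressure

Let $8\pi p_r=p_0(r)/R^n$, and set $R(t_i,r)=r$ and $v=R/r$. Integration of (3) gives $u^2=r^2W(r,v)$, where

$$
W=-B(r)+\frac{C(r)}v+\frac{P(r)}{n-3}\,v^{2-n}. \tag{12}
$$

For $n=3$ the last term is replaced by $Pv^{-1}\ln(1/v)$. Here $B=b/r^2$, $P=p_0/r^n$ and $C$ are smooth. In the notation of [1], $c=r^3C$.

We assume that $W(0,v)>0$ for $0<v\le1$. We also assume that the most singular term present in (12) is $w(r)v^{2-\nu}$, with $w(0)>0$ and $\nu>0$. For $n=3$ we assume instead that $P(0)>0$. Thus:

- $\nu=n$ if $n>3$ and $P\not\equiv0$;
- $\nu=3$ if $n<3$ and $C\not\equiv0$;
- $\nu\le2$ or $\nu=n$ if $n<3$ and $C\equiv0$, which is the general-$n$ family of [1].

We take $r_b$ small. The singularity curve is determined by the initial data:

$$
t_s(r)=t_i+\int_0^1\frac{dv}{\sqrt{W(r,v)}}=\xi r^j+O(r^{j+1}),\qquad \xi>0 .
$$

We put $j=\infty$ if all derivatives of $t_s$ vanish at $r=0$. For $\nu>2$, define

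$$
\sigma=\frac\nu{\nu-2},\qquad \eta_\nu=\frac{1+\sqrt{2\nu-3}}{\nu-2},\qquad \Lambda_\nu=\frac{(1+\eta_\nu)^{\sigma+1}}{\sigma\,\eta_\nu^{\,\sigma-1}} .
$$

**Theorem 4.** *For these collapses, with no energy condition assumed, the following hold.*

*(i) If $n\ne3$ and $\nu>2$, the singularity is naked if and only if either $j<\sigma$, or $j=\sigma$ and $\xi\ge\Lambda_\nu\,w(0)^{\sigma/\nu}$.*

*(ii) If $n=3$, it is naked if and only if $j\le2$.*

*(iii) If $\nu\le2$, it is naked if and only if $t_s$ is not constant.*

The proof is in Appendix B. For $C(0)>0$ and $P(0)\neq0$, the result reads as follows.

| Exponent | The singularity is naked exactly when |
|---|---|
| $n<3$ | $j\le2$, or $j=3$ and $\xi\ge\frac{26+15\sqrt3}{6}\,C(0)$ |
| $3\le n<4$ | $j\le2$ |
| $n=4$ | $j=1$, or $j=2$ and $\xi\ge\frac{11+5\sqrt5}{4}\sqrt{P(0)}$ |
| $n>4$ | $j=1$ |

The first row agrees with [4, 5]. Data that are even in $r$ have $j\ge2$, so for $n>4$ they always give a covered singularity. This parallels higher-dimensional dust [14], whose radial equation has the same leading term in dimension $n+1$.

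The energy condition restricts the outcome much further. If $P(0)>0$ and $n>3/2$, Theorem 2 shows that every naked solution violates (7) somewhere. In particular, *for positive radial pressure with $n=2$ or $n=4$, the weak energy condition implies censorship.*

### Case (c): Non-spherical and accelerated flows

**Szekeres space-times.** The quasi-spherical models of [2, 15], which in general have no Killing vector, can be written

$$
ds^2=-dt^2+\Gamma^{-2}(R'+R\psi')^2dr^2+R^2e^{2\psi}d\Omega^2,\qquad e^{-\psi}=\sqrt{1+|\mathbf h(r)|^2}+\mathbf h(r)\cdot\omega .
$$

Here $\omega$ lies on the unit sphere, $\mathbf h$ is smooth, and $R'+R\psi'>0$. A fixed Möbius transformation of the sphere makes $\mathbf h(r_0)=0$. The formulas for $m$ and $p_r$ in (3) are unchanged, while [2]

$$
4\pi\rho=\frac{m'+3m\psi'}{R^2(R'+R\psi')} .
$$

*Theorems 2 and 3 hold for these space-times, with the same constants.*

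To see this, note that $\int e^{2\psi}d\Omega=4\pi$ for all $r$. So every sphere contains a point where $\psi'=0$. Evaluating the hypotheses at that point gives $R'>0$ and all the inequalities for $m$ used above. Lemma 1 and the proof of simultaneity in Theorem 2 are therefore unchanged.

Put $\tilde R=Re^\psi$. A causal curve has $|(R'+R\psi')\,dr/dt|\le\Gamma$ and $\tilde R\,|d\omega/dt|\le1$, so

$$
\frac{d\tilde R}{dt}\le e^\psi(\Gamma-u)+|\nabla_\omega\psi| .
$$

Both $\psi$ and $\nabla_\omega\psi$ are bounded, and both tend to zero at the first singular point. Hence the covering arguments apply with $\tilde R$ in place of $R$.

For Theorem 3(b), take the curve $\tilde R=x_*t$ at fixed $\omega$. Its speed relative to the fluid is $(x_*e^{-\psi}+u)/\Gamma$. By Lemma 1(ii), this is less than $1$ for small $t$.

**Accelerated spherical flows.** Replace $dt^2$ in (2) by $N^2dt^2$, and let $\Gamma$ depend on $t$. Equations (5) still hold with $u=-\dot R$. Now $u^2=N^2(2m/R+\Gamma^2-1)$, and causal curves satisfy $dR/dt\le N\Gamma-u$. If $N\to1$ and $\Gamma\to1$ at the first singular point, Theorem 3 holds with the same proof.

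Suppose only that $N\le1$. *Then (7) and $\kappa_->1/(3\sqrt3)$ imply that the singularity is covered.*

Indeed, $N\Gamma-u$ is negative where $2m>R$, and at most $\sqrt{1-2m/R}$ elsewhere. So only the first singular point could be visible. Choose $\kappa$ with $1/(3\sqrt3)<\kappa<\kappa_-$. A causal curve from that point has $x\le1$ and, for small $t$,

$$
t\,\frac{dx}{dt}\le\sqrt{\max(0,\,1-2\kappa/x)}-x .
$$

The right side is negative, because $x(1-x^2)\le2/(3\sqrt3)<2\kappa$. So as $t\downarrow0$, $x$ increases and stays in a compact subinterval of $(0,1]$. On that interval the right side is bounded above by a negative constant, which forces $x\to\infty$. This is a contradiction.

## 5 Summary and remarks

The singularity of IFRW collapse is always covered. In the wider class of geodesic anisotropic fluids, spherical or quasi-spherical, visibility is controlled by the rate at which the new singularity gains mass. The radial pressure shifts the critical rate according to (1), but never above $2/27$. A radial pressure growing faster than $R^{-3/2}$ makes the collapse simultaneous. No condition on the tangential pressure is needed.

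The scope of these results is as follows.

- Nakedness is understood locally. Whether a ray reaches infinity also depends on the outer layers.
- The hypotheses are imposed on the whole cloud, including the part beyond any Cauchy horizon.
- The rate $\kappa$ becomes a function of the initial data once a pressure law is chosen, as in Cases (a) and (b).
- Theorem 3 does not decide the borderline rate for general matter.
- We do not claim that the constant $1/(3\sqrt3)$ for accelerated flows is optimal.

## Appendix A. Exact solutions with $p_r=k\rho$

Let $T(m)$ be a smooth function of $m^{1/3}$, with $T(0)=0$, $T'>0$ for $m>0$, and $T\to\infty$ as $m\to\infty$. Define $m(t,R)$ by

$$
\alpha R^{3/2}=\sqrt{2m}\,\big(T(m)-t\big), \tag{13}
$$

and take the metric (4) with $\Gamma=1$ and $u=\sqrt{2m/R}$.

On the range $m>0$, $T(m)>t$, the right side of (13) increases from $0$ to $\infty$ with positive derivative. So $m$ is smooth for $R>0$, the density is positive, and $M=T^{-1}$. The level curves of $m$ satisfy $dR/dt=-(1+k)u$, so (9) gives $p_r=k\rho$.

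For $t<0$, the radius $R$ is a smooth function of $m^{1/3}$ with nonzero derivative at $m=0$. Hence the centre is regular. It is smooth in Cartesian coordinates if $T$ is a smooth function of $m^{2/3}$.

The shells are the integral curves of $dR/dt=-u$. They do not cross, and none collapses before $t=0$. For $t\ge0$ they satisfy

$$
\frac{d}{dt}R^{3/2}\le-\frac32\sqrt{2M(t)} .
$$

So every shell reaches $R=0$, and its remaining time tends to zero with $R$, uniformly in $t\ge0$. Together with continuous dependence on the initial radius, this shows that $t_s$ is continuous. We take as the surface any shell that survives beyond $t=0$.

On the initial slice, (13) reads $T(m)=t_i+\alpha r^{3/2}/\sqrt{2m}$. For the density in Case (a),

$$
m=\frac{H^2r^3}{2}+\cdots,\qquad T=\frac{3\alpha|\rho_j|}{2(3+j)H\rho_0}\,r^j+\cdots .
$$

Then $\kappa=\lim m/T$ gives (11).

Now take $T=m/\kappa$, and put $z=m/\kappa>\max(0,t)$. Equation (13) becomes $\alpha R/u=Ru^2/(2\kappa)-t$, which for $t>0$ is $F(x,u)=\kappa$. Differentiating (13) with respect to $R$ gives $R\,\partial_Rz=3z(z-t)/(3z-t)$. Then (3) and (5) yield

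$$
8\pi\rho=\frac{3\alpha^2}{(z-t)(3z-t)},\qquad p_t=k\rho\,\frac{t^2}{(3z-t)^2},\qquad 8\pi R^{3/2}p_r=\frac{3k\alpha\sqrt{2m}}{3z-t}.
$$

Since $|t|<3z-t$, we have $|p_t|\le|k|\rho$. The dominant energy condition therefore holds for $|k|\le1$.

For $k>0$ the mass increases along each shell, so $z\to t_s(r)>0$ at the singularity. Hence $R^{3/2}p_r$ has a finite positive limit.

## Appendix B. Proof of Theorem 4

For small $r_b$, the function $W$ is comparable on $0<v\le1$ to $v^{2-\nu}$, or to $v^{-1}\ln(e/v)$ if $n=3$. All its $r$-derivatives are $O(W)$. Hence $t_s$ is smooth. The time remaining before collapse is

$$
\tau=t_s(r)-t=\int_0^vW^{-1/2}\,dv' .
$$

Differentiating at fixed $t$ gives $R'=v\,(1+O(r))+r\sqrt W\,t_s'$. So all data with $\xi>0$ are free of shell crossing on a small ball.

**The case $\nu\le2$.** Here $u=O(r)$, so $u+\frac12<\Gamma$ throughout a small cloud. If $t_b>0$, the line $R=t/2$ is timelike. If $t_b=0$, the singularity is covered. This proves (iii).

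**The case $\nu>2$, $n\ne3$.** Here $u\to\infty$ whenever $R\to0$ with $r$ bounded away from zero. By (6), we need only consider the first singular point, with $r_0=0$.

For $t>0$ we have $\tau<t_s(r)=O(r)$, so $v=O(r^{2/\nu})$. Hence, for some $\epsilon>0$,

$$
\tau=\frac{2R}{\nu u}\big(1+O(r^\epsilon)\big),\qquad u^2=w(0)\,r^\nu R^{2-\nu}\big(1+O(r^\epsilon)\big).
$$

Divide $t+\tau=t_s(r)$ by $R$, and use the second relation to eliminate $R$ on the right. This gives

$$
G(x,u):=u^{-\sigma}\Big(\frac ux+\frac2\nu\Big)=\frac{t_s(r)}{w(0)^{\sigma/\nu}r^\sigma}\big(1+O(r^\epsilon)\big). \tag{14}
$$

The function $G$ decreases in each variable and is homogeneous of degree $-\sigma$. On $x+u=1$ it equals $(1+1/\eta)^\sigma(\eta+2/\nu)$, where $\eta=u/x$. Its minimum there occurs at $(\nu-2)\eta^2=2(\eta+1)$, that is, at $\eta=\eta_\nu$, and equals $\Lambda_\nu$. Call the minimizing point $(x_1,u_1)$.

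Let $\lambda\in[0,\infty]$ be the limit of the right side of (14) as $r\to0$. There are three possibilities.

- If $\lambda<\Lambda_\nu$, then $(x+u)^\sigma\ge\Lambda_\nu/G$ stays above a constant greater than $1$. By Lemma 2(i), the singularity is covered.
- If $\lambda>\Lambda_\nu$, then $\limsup u(t,x_1t)<u_1$. By Lemma 2(ii), it is naked.
- If $\lambda=\Lambda_\nu$, it is naked, as we now show.

In the last case, for $x$ near $x_1$, equation (14) keeps $u$ near $u_1$. So $t$, $R$ and $r^\sigma$ are comparable. The error in (14) and the quantity $1-\Gamma$ are then $O(t^\gamma)$ for some $\gamma>0$. The level curve $G=\Lambda_\nu$ is tangent to $x+u=1$ at $(x_1,u_1)$, so

$$
x+u=1+O\big((x-x_1)^2\big)+O(t^\gamma).
$$

On the curve $x=x_1-At^\gamma$, with $A$ large and $t$ small,

$$
0<\frac{dR}{dt}+u=x+u-A\gamma t^\gamma<\Gamma .
$$

This curve is timelike and starts from the singularity. This proves (i).

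**The case $n=3$.** The same steps, with $\nu=\sigma=3$, give

$$
G(x,u)=\frac{t_s(r)}{P(0)\,r^3\ln(1/v)}\,\big(1+o(1)\big),\qquad v\to0 .
$$

For $j\ge3$ the right side tends to zero, so the singularity is covered.

For $j\le2$, suppose that $u\ge u_1/2$ along a sequence of points on $R=x_1t$ with $t\downarrow0$. Then $G$ is bounded along this sequence, and $t_s(r)=t+\tau=O(R)$. So $v\ge\mathrm{const}\cdot r^{j-1}$, and $\ln(1/v)=O(\ln(1/r))$. The right side then diverges, a contradiction. Hence Lemma 2(ii) applies, which proves (ii). ∎
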